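# Exact reconstruction of stationary axisymmetric dust spacetimes by a local observer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a single observer inside a differentially rotating, stationary, axisymmetric dust spacetime can reconstruct its geometry from the sky positions and frequency shifts of the dust, monitored for an arbitrarily short time. No distances, number counts or asymptotic reference objects are needed. The data determine the metric and the density along every observed light ray up to its first conjugate point. They also give the spectroscopic and astrometric relative velocities exactly, both on and off the galactic plane. On the plane, the metric and the rotation curve follow in closed form. Among analytic models the only exception is rigidly rotating dust seen by a comoving observer, for which we prove that no such reconstruction exists.

## 1 Introduction

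The rotation curves of disc galaxies are among the main pieces of evidence for dark matter, and they are normally inferred within Newtonian gravity. This has prompted the study of exact solutions of the Einstein equations (EE) as models of a portion of a disc. The stationary axisymmetric dust solutions in circular motion are known [2], and in this context are called $(\eta,H)$ models [3]. They include the rigidly rotating Balasin–Grumiller (BG) model [4], which has been fitted to Gaia data [5] and whose interpretation has been disputed [6]. Any comparison with data must first settle what an observer inside such a spacetime can measure.

Fontana, Cacciatori and Peron [1] addressed this question without using asymptotic structure. For a dust observer on the galactic plane they constructed a locally inertial reference system and a radially locked one. They then outlined how to recover the relative velocities of Bolós [7] from spectroscopy and astrometry. Their procedure uses the flat-space relation

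$$
v_{\rm ast}=\frac{v_{\rm spec}}{1+g(v_{\rm spec},n)},\tag{1.1}
$$

where $n$ is the direction of the source. At distance $s$ the error is of order $|R_{\mu\nu\rho\sigma}|s^2$, and the curvature corrections and the rotation curve were left to future work. These corrections can be comparable to the velocities themselves. In Section 6.4 we find that (1.1) is wrong by about 50% for a source 8 kpc away in the BG model.

Several exact results are relevant here. The drifts of position and redshift are known in any spacetime, but the formulas take the curvature along the ray as input [8]. Observational cosmology recovers the geometry of a past light cone from redshifts and proper motions, supplemented by area distances, image distortions and number counts [9]. Its variants based on redshift drift also use distance or lensing data [10]. Light observation sets determine the conformal class of a spacetime, given an open set of observers [11]. For $(\eta,H)$ models, a redshift test for an asymptotic observer was proposed in [12]. Finally, redshift drift has been used to determine the parameters of Schwarzschild and Kerr black holes [13].

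In this work we solve the reconstruction problem of [1] exactly. The metric is not assumed to be known, and no distance is measured. We show that a combination of frequency shift, its drift and proper motion is strictly monotonic along every ray before its first conjugate point. It therefore completes the sky position and the time of reception to a coordinate system. Axial symmetry and the normalization of the four-velocity then fix the metric up to one function, which we also determine.

Two ideas are borrowed. In flat space our distance indicator reduces to the one given by perspective acceleration [14]. The repeated differentiation of the eikonal equation comes from the null surface formulation of General Relativity and the Wünschmann–Cartan–Chern theory of third-order equations [15, 16]. In four dimensions that formulation starts from a two-parameter family of null foliations. Our observer has only a one-parameter family, which must first be extracted from the data.

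The paper is organized as follows. Section 2 recalls the models. Section 3 defines the observables and states the main result. Section 4 analyzes the frequency shift and its drift. Section 5 reconstructs the metric, and Section 6 the velocities and the rotation curve. Section 7 contains the conclusions, and three appendices give the longer computations.

**Notation.** The signature is $(-+++)$ and $c=G=1$. A comma denotes a partial derivative, and $X\varphi$ is the derivative of a function $\varphi$ along a vector $X$. For two functions we write $\langle\varphi_1,\varphi_2\rangle=g^{\mu\nu}\varphi_{1,\mu}\varphi_{2,\nu}$. Products of one-forms, and of vectors, are symmetrized.

## 2 Stationary axisymmetric dust

An $(\eta,H)$ model has metric and dust four-velocity [2, 3]

$$
g=H\,dt^2+2\eta\,dt\,(d\phi-\Omega\,dt)-\frac{r^2-\eta^2}{H}(d\phi-\Omega\,dt)^2+e^{\mu}(dr^2+dz^2),\tag{2.1}
$$

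$$
u=\frac{\partial_t+\Omega\,\partial_\phi}{\sqrt{-H}},\qquad dH=2\eta\,d\Omega .\tag{2.2}
$$

All functions are smooth on a connected open set of the $(r,z)$ half-plane, on which $H<0$ and $|\eta|<r$. Nothing is assumed outside this set. The velocity of the dust relative to the zero angular momentum observers (ZAMOs) is $v_Z=\eta/r$. This is the rotation curve considered in [1, 4, 5].

Let $\xi_0,\xi_1$ be any two independent constant combinations of $\partial_t,\partial_\phi$. Set $G_{IJ}=g(\xi_I,\xi_J)$, $u=u^I\xi_I$ and $u_I=G_{IJ}u^J$. The form of the metric, the geodesic equation and the EE give, respectively,

$$
\det G\propto -r^2,\qquad u^Iu^J\,dG_{IJ}=0,\qquad R_{\mu\nu}=8\pi\rho\left(u_\mu u_\nu+\tfrac12 g_{\mu\nu}\right).\tag{2.3}
$$

Combining the second relation with the normalization of $u$ yields

$$
u_Iu^I=-1,\qquad u_I\,du^I=0 .\tag{2.4}
$$

The known expression for the density can be written as (Appendix B)

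$$
8\pi\rho=G^{IJ}\langle u_I,u_J\rangle-G_{IJ}\langle u^I,u^J\rangle .\tag{2.5}
$$

### 2.1 Rigid rotation

If $\Omega$ is constant one can set $\Omega=0$ and $H=-1$. The EE reduce to

$$
\eta_{,rr}-\frac{\eta_{,r}}{r}+\eta_{,zz}=0,\qquad 
\mu_{,r}=\frac{\eta_{,z}^2-\eta_{,r}^2}{2r},\qquad 
\mu_{,z}=-\frac{\eta_{,r}\eta_{,z}}{r}.\tag{2.6}
$$

The first equation is elliptic with analytic coefficients, so every rigid model is real analytic. In the BG model,

$$
\eta(r,0)=v_0\left(R-r_0+\sqrt{r^2+r_0^2}-\sqrt{r^2+R^2}\right).\tag{2.7}
$$

## 3 Observers and observables

### 3.1 Locked reference systems

The observer follows a circular orbit at $(r_o,z_o)$, with constant angular velocity $\Omega_o$, four-velocity $u_o$ and proper time $\tau$. The dust observers of [1] are the main example. We also allow $z_o\ne0$, and observers such as ZAMOs that do not comove with the dust.

We choose the Killing basis $\xi_0=\xi$, $\xi_1=\zeta$ so that, on the observer's worldline, $\xi=u_o$ and $\zeta$ is a unit vector $e_\phi$ orthogonal to $u_o$. We call $e_\phi$ the *apex*. With a suitable orientation,

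$$
\partial_\phi=\text{(positive constant)}\times(\zeta-v_o\,\xi),\tag{3.1}
$$

where $v_o$ is the velocity of the observer relative to the local ZAMO. We write

$$
u=a\,\xi+b\,\zeta .
$$

The functions $a$ and $b$ are constant along each dust worldline, and $b=0$ exactly where $\Omega=\Omega_o$.

A spatial triad is *locked* if it is carried by the flow of $\xi$. The radially locked triad of [1] is an example, since it has constant components along $e_\phi$ and the unit vectors $e_r,e_z$. Off the plane, a triad can be locked on two marks that corotate with the observer. A locked triad turns relative to gyroscopes with a constant, locally measurable angular velocity $\omega_o$. The observer is not assumed to know the apex.

### 3.2 Light cones and relative velocities

For each $\tau$ and each unit direction $n$ in the locked triad, consider the past-directed null geodesic with tangent $\ell$, initially equal to $-u_o+n$. Let $s$ be its affine parameter, with $s=0$ at the observer, and assign to all its points the label $w=\tau$.

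Fix any nonempty open patch of the sky and a lower semicontinuous survey depth $s_*(n)>0$. We require that for $s<s_*(n)$ the ray stays in the domain of the model and has no conjugate point. The *visible region* is

$$
\mathcal V=\{(w,n,s):\ n\text{ in the patch},\ 0<s<s_*(n)\}.
$$

It maps to spacetime by a local diffeomorphism, and we pull all fields back to it. Multiple images of an event thus count as different points.

In these coordinates $\partial_w=\xi$. The product of $\ell$ with any coordinate vector is constant along each ray, because these vectors describe variations through null geodesics. Evaluating the products at the observer gives

$$
\ell=\nabla w .\tag{3.2}
$$

Following [7], the observed position of a source is $s\,n$, and the astrometric velocity $v_{\rm ast}$ is its Fermi derivative along the observer's worldline. The spectroscopic velocity is defined by

$$
\hat u=\gamma\,(u_o+v_{\rm spec}),\qquad g(v_{\rm spec},u_o)=0,\tag{3.3}
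$$

where $\hat u$ is the four-velocity of the source, parallel transported to the observer along the ray.

### 3.3 The catalogue

Let $Z=\nu_e/\nu_o$ be the ratio of emitted to observed frequency. The *record* of a dust particle is the curve $\tau\mapsto(n(\tau),Z(\tau))$, known in an arbitrarily small neighbourhood of $\tau=0$. The *catalogue* is the set of records of all particles seen in $\mathcal V$ at $\tau=0$. The records carry no distances or other labels.

**Theorem.** *Suppose that one of the following holds:*

1. *the model is smooth and $\Omega$ is constant on no open set;*
2. *the model is real analytic and $\Omega\not\equiv\Omega_o$.*

*Then the catalogue determines $g$, $u$ and $\rho$ on $\mathcal V$, and the affine distance and spectroscopic velocity of each source. Together with $\omega_o$, it determines the astrometric velocities. Together with the arrival direction of one photon of zero angular momentum, it determines $v_Z$ and $r/r_o$ on $\mathcal V$.*

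*In the only remaining analytic case, $\Omega\equiv\Omega_o$, these data do not determine the metric, the density, $v_{\rm spec}$ or $v_Z$.*

The precise meaning of "determines" is the following. Take two models that satisfy (1) or (2) and have the same data on the same patch. Write both in the coordinates constructed from the catalogue in Section 4. Then the intersection of their visible regions is open and dense in each, and the listed quantities agree on it. The overall sign of $v_Z$ depends on the choice of orientation of $\phi$.

Sections 4–6 prove the theorem.

## 4 Frequency shift and its drift

### 4.1 The linear law

Let $p=g(n,e_\phi)$, and let $\theta$ be the azimuth of $n$ around the apex. We discard the two rays $p=\pm1$, so that $(p,\theta)$ are coordinates on the sky. Since $g(\ell,\xi)$ and $g(\ell,\zeta)$ are conserved along rays,

$$
\xi w=1,\qquad \zeta w=p .\tag{4.1}
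$$

The frequency ratio is $Z=g(u,\ell)=uw$, that is,

$$
Z=a+b\,p .\tag{4.2}
$$

This is the frequency shift of [1] in different variables. It shows that along each record $Z$ is an affine function of $p$. Appendix A.2 proves that $\pm e_\phi$ are the only unit vectors with this property. Hence the catalogue determines the apex up to sign, and with it $p$ and $\theta$ along every record.

Define

$$
q=\zeta p,\qquad f=\zeta\theta,\qquad h=\zeta q .\tag{4.3}
$$

These functions are annihilated by $\xi$, because $\xi$ and $\zeta$ commute. Let a dot denote $d/d\tau$ along a record, so that $\dot\varphi=(u\varphi)/Z$. If $\xi\varphi=0$, this becomes

$$
\dot\varphi=\frac bZ\,\zeta\varphi .\tag{4.4}
$$

In particular $\dot p=bq/Z$ and $\dot Z=b\dot p=b^2q/Z$. On every record with $\dot Z\neq0$ we therefore obtain

$$
b=\frac{\dot Z}{\dot p},\qquad a=Z-bp,\qquad q=\frac{Z\dot p^{\,2}}{\dot Z},\qquad f=\frac{Z\dot\theta}{b},\qquad h=\frac{Z\dot q}{b}.\tag{4.5}
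$$

### 4.2 An exact distance indicator

Because $\zeta$ is a Killing vector,

$$
\zeta\langle\varphi_1,\varphi_2\rangle=\langle\zeta\varphi_1,\varphi_2\rangle+\langle\varphi_1,\zeta\varphi_2\rangle\tag{4.6}
$$

for any two functions. The labels $w,p,\theta$ are constant along rays, so (3.2) gives

$$
\langle w,w\rangle=\langle w,p\rangle=\langle w,\theta\rangle=0 .\tag{4.7}
$$

The gradients of $p$ and $\theta$ are thus orthogonal to $\ell$, and they are independent modulo $\ell$. Their Gram matrix is therefore positive definite. In particular,

$$
\kappa:=\langle p,p\rangle>0 .
$$

Applying (4.6) to $\langle w,p\rangle=0$ gives $\langle p,p\rangle+\langle w,q\rangle=0$, that is,

$$
\frac{dq}{ds}=-\kappa<0 .\tag{4.8}
$$

Moreover $q=(1-p^2)/s+O(1)$ near the observer (Appendix A.1). So $q$ decreases strictly from $+\infty$ along each ray, and $(w,p,\theta,q)$ are global coordinates on $\mathcal V$. In these coordinates

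$$
\xi=\partial_w,\qquad \zeta=p\,\partial_w+q\,\partial_p+f\,\partial_\theta+h\,\partial_q,\qquad \ell=-\kappa\,\partial_q .\tag{4.9}
$$

Under either hypothesis of the theorem, $b\ne0$ on an open dense set. By (4.8), the same is true of $q\neq0$. Hence $\dot Z\ne0$ on an open dense subset of $\mathcal V$.

Each record in this subset supplies, through (4.5), both its coordinates $(p,\theta,q)$ and the values of $a,b,f,h$ at that point. By continuity, the catalogue determines these four functions, and therefore the vector fields $\xi$, $\zeta$ and $u$.

## 5 Reconstructing the metric

From now on, partial derivatives refer to the coordinates $(w,p,\theta,q)$.

### 5.1 Consequences of axial symmetry

We obtain the inverse metric by repeated use of (4.6). Applying $\zeta$ to $\langle w,\theta\rangle=0$ gives $\langle p,\theta\rangle+\ell f=0$, so

$$
\langle p,\theta\rangle=\kappa f_{,q}.\tag{5.1}
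$$

Applying it to $\langle p,p\rangle=\kappa$ and to $\langle w,q\rangle=-\kappa$ gives

$$
\zeta\kappa=2\langle p,q\rangle,\qquad -\zeta\kappa=\langle p,q\rangle-\kappa h_{,q}.
$$

It follows that

$$
\langle p,q\rangle=\kappa m,\qquad \zeta\kappa=2m\kappa,\qquad m:=\tfrac13h_{,q}.\tag{5.2}
$$

We now know $\langle p,\varphi\rangle=\kappa(\varphi_{,p}+f_{,q}\varphi_{,\theta}+m\varphi_{,q})$ for every function $\varphi$. One more application of $\zeta$ gives

$$
\langle q,q\rangle=\zeta(\kappa m)-\langle p,h\rangle=\kappa(m^2-C),\tag{5.3}
$$

$$
\langle q,\theta\rangle=\zeta(\kappa f_{,q})-\langle p,f\rangle=\kappa(mf_{,q}-B),\tag{5.4}
$$

where

$$
C:=2m^2+h_{,p}+f_{,q}h_{,\theta}-\zeta m,\qquad B:=f_{,p}+f_{,q}f_{,\theta}-\zeta(f_{,q}).\tag{5.5}
$$

The functions $m,B,C$ are known from the catalogue. By positive definiteness, the last component can be written as $\langle\theta,\theta\rangle=\kappa(f_{,q}^2+1/\lambda)$ with $\lambda>0$. Collecting all components,

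$$
g^{-1}=\kappa\left[(\partial_p+f_{,q}\partial_\theta+m\,\partial_q)^2+\lambda^{-1}\partial_\theta^2-2\,\partial_q\left(\partial_w+B\,\partial_\theta+\tfrac12C\,\partial_q\right)\right].
$$

Passing to the dual coframe, we find

$$
\boxed{\;g=\frac1\kappa\left[dp^2+\lambda\,(d\theta-f_{,q}\,dp-B\,dw)^2-2\,dw\,(dq-m\,dp)+C\,dw^2\right].\;}\tag{5.6}
$$

The conformal factor follows from $g(u,u)=-1$. Since $u=Z\partial_w+b(q\partial_p+f\partial_\theta+h\partial_q)$, we get

$$
\kappa=2Zb\,(h-mq)-b^2q^2-CZ^2-\lambda W^2,\qquad W:=b\,(f-qf_{,q})-BZ .\tag{5.7}
$$

Only $\lambda$ remains to be found.

### 5.2 The remaining function

Applying (4.6) to (5.4) gives, after the cancellations shown in Appendix B,

$$
h_{,\theta}=\lambda\,\bigl(f_{,\theta}B-\zeta B\bigr).\tag{5.8}
$$

This determines $\lambda$ wherever $h_{,\theta}\ne0$. Appendix A.3 shows that there is an open dense set of *regular directions*, along which $h_{,\theta}\neq0$ for all sufficiently large $q$.

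**Analytic models.** Under hypothesis (2), $h_{,\theta}$ is analytic along each ray. In a regular direction its zeros are therefore isolated. Thus (5.8) gives $\lambda$ on a dense subset of $\mathcal V$, and continuity gives it everywhere.

**Smooth models.** Under hypothesis (1) we cannot exclude that $h_{,\theta}$ vanishes on an open set, so we use the EE. The one-form $a\,db-b\,da$ is a nonzero multiple of $d\Omega$, so it is nonzero on a dense set. There (2.4) can be solved for $u_0$ and $u_1$:

$$
u_0\,(a\,db-b\,da)=-db,\qquad u_1\,(a\,db-b\,da)=da .\tag{5.9}
$$

Hence $u_I$, as well as $u^I$, is known on $\mathcal V$. By (2.5), (5.6) and (5.7), the density is then a known smooth function $\rho(p,\theta,q;\lambda)$. It contains no derivatives of $\lambda$.

The cross-sections of the light cones carry the metric

$$
\Sigma=\kappa^{-1}\left[dp^2+\lambda\,(d\theta-f_{,q}dp)^2\right].
$$

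Set $y=\ln\sqrt{\det\Sigma}=\ln(\sqrt\lambda/\kappa)$. The null Raychaudhuri equation [17], with $R_{\mu\nu}\ell^\mu\ell^\nu=8\pi\rho Z^2$, reads

$$
\kappa\,(\kappa\,y_{,q})_{,q}+\frac{\kappa^2}{4}\operatorname{tr}\left[(\Sigma^{-1}\Sigma_{,q})^2\right]=-8\pi Z^2\rho(p,\theta,q;\lambda).\tag{5.10}
$$

After substituting (5.7), this is a second-order ordinary differential equation for $\lambda$ along each ray. The coefficient of $\lambda_{,qq}$ is

$$
\kappa^2\,\frac{\partial y}{\partial\lambda}=\kappa^2\left(\frac1{2\lambda}+\frac{W^2}{\kappa}\right)>0 .\tag{5.11}
$$

The equation can therefore be put in normal form, with a right-hand side that is smooth wherever $\lambda>0$ and $\kappa>0$. The true solution stays in this set.

In a regular direction, (5.8) supplies $\lambda$ and $\lambda_{,q}$ at a large value of $q$. Uniqueness for ordinary differential equations then fixes $\lambda$ on the whole ray. Regular directions are dense, so continuity fixes it on $\mathcal V$.

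In both cases $g$ and $u$ are now determined, and $\rho$ follows from the EE.

## 6 Reconstructing relative velocities and the rotation curve

### 6.1 Relative velocities

Integrating (4.8) from the observer gives the affine distance,

$$
s=\int_q^\infty\frac{dq'}{\kappa}.\tag{6.1}
$$

All integrals in this section are taken at fixed $(p,\theta)$. Differentiating $s\,n$ and using (4.4), we obtain

$$
v_{\rm ast}=\frac bZ\,(\zeta s)\,n+s\,(\dot n+\omega_o\times n).\tag{6.2}
$$

For the spectroscopic velocity, write $v_{\rm spec}=v^{\rm rad}n+v^{\rm tan}$ and set $U=\gamma v^{\rm tan}$. Parallel transport preserves $g(u,\ell)$, so $\gamma(1+v^{\rm rad})=Z$. The normalization of $\hat u$ then gives $\gamma(1-v^{\rm rad})=(1+|U|^2)/Z$. Hence

$$
v_{\rm spec}=\frac{(Z^2-1-|U|^2)\,n+2Z\,U}{Z^2+1+|U|^2}.\tag{6.3}
$$

Let $U_p$ and $U_\theta$ be the components of $U$ along the unit vectors of increasing $p$ and $\theta$ on the sky. Appendix C solves the transport equation and gives

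$$
U_p+iU_\theta=\frac{b\,e^{i\chi}}{\sqrt\kappa}\left[q+i\sqrt\lambda\,(f-qf_{,q})\right]-\frac Z2\int_q^\infty e^{i\chi}\,d\xi^\flat(\partial_q,F)\,dq' .\tag{6.4}
$$

Here $\xi^\flat=g(\partial_w,\cdot)$ is read from (5.6), and

$$
F=\sqrt\kappa\left(\partial_p+f_{,q}\partial_\theta+\frac{i}{\sqrt\lambda}\,\partial_\theta\right),\qquad 
\chi=-\frac12\int_q^\infty\sqrt\lambda\,f_{,qq}\,dq' .\tag{6.5}
$$

Equations (6.1)–(6.5) replace (1.1). They include the curvature to all orders, and every quantity in them is determined by the data.

### 6.2 Rotation curve

By (3.1) and (4.1), a photon has zero angular momentum exactly when $p=v_o$. The radial direction of [1] therefore measures $v_o$: it is the cosine of the angle between the galactic centre and the apex.

Set $\Psi=\zeta-v_o\xi$. From (2.1) and (2.2),

$$
v_Z=\frac{g(u,\Psi)}{\sqrt{g(u,\Psi)^2+g(\Psi,\Psi)}} .
$$

The radicand is minus the Gram determinant of $u$ and $\Psi$, so it equals $-(a+bv_o)^2\det G$. The factor $a+bv_o=dt(u)/dt(\xi)$ is positive. Since $\det G=-1$ at the observer, (2.3) gives

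$$
\frac r{r_o}=\sqrt{-\det G},\qquad v_Z=\frac{g(u,\Psi)}{(a+bv_o)\sqrt{-\det G}} .\tag{6.6}
$$

This completes the proof of the positive part of the theorem.

### 6.3 The galactic plane

Suppose that the model is reflection symmetric and that the observer lies on $z=0$, as in [1]. Measure $\theta$ from $e_r$. Then $f$ is odd in $\theta$ and $h$ is even, so $f=B=W=\chi=0$ on the plane. The function $\lambda$ drops out.

With $j=h-mq$, the formulas become

$$
m=\tfrac13h_{,q},\qquad C=2m^2+h_{,p}-q\,m_{,p}-h\,m_{,q},\qquad \kappa=2Zbj-b^2q^2-CZ^2,
$$

$$
g|_{z=0}=\kappa^{-1}\left[dp^2-2\,dw\,(dq-m\,dp)+C\,dw^2\right].\tag{6.7}
$$

Up to sign, the bracket is the Wünschmann–Cartan–Chern metric of the equation $w'''=h(w',w'')$ [16]. Here both $h$ and the conformal factor are measured.

For the rotation curve we obtain

$$
\boxed{\;\frac r{r_o}=\frac{\sqrt{j^2-Cq^2}}{\kappa},\qquad 
v_Z=\frac{bq^2-Zj+(p-v_o)(ZC-bj)}{(a+bv_o)\sqrt{j^2-Cq^2}} .\;}\tag{6.8}
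$$

No integration along the ray is needed. The spectroscopic velocity requires one quadrature: $U_\theta=0$ and

$$
U_p=\frac{bq}{\sqrt\kappa}-\frac Z2\int_q^\infty\sqrt\kappa\left[\left(\frac m\kappa\right)_{,q}+\left(\frac1\kappa\right)_{,p}\right]dq' .\tag{6.9}
$$

The derivation of (5.6)–(5.8) and (6.7) did not use the EE. These formulas hold for tracers on circular orbits in any stationary axisymmetric spacetime, with reflection symmetry in the case of (6.7).

As a check, take Minkowski spacetime with an inertial observer at radius $r_o$, so that $\zeta=\partial_\phi/r_o$ and $v_o=0$. Put $\sigma=\sqrt{1-p^2}$. On the outward half of the plane,

$$
q=\frac{\sigma^2}{s}+\frac\sigma{r_o},\qquad h=-\frac{3pq}{s}-\frac p{r_o^2}.
$$

The formulas above give $\kappa=-C=\sigma^2/s^2$ and $j=-p\kappa$, and the integrand in (6.9) vanishes. Equation (6.8) returns $r^2=r_o^2+2r_o\sigma s+s^2$ and $v_Z=\Omega r$, as it should.

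### 6.4 Rigidly rotating dust

Now let $\Omega\equiv\Omega_o$. Then $u=\xi$, $a=1$ and $b=0$. The absence of redshift in this case is known [1, 12]. In addition, every source is at rest in the locked triad and keeps a constant $s$, so

$$
Z=1,\qquad \dot n=0,\qquad v_{\rm ast}=s\,\omega_o\times n .\tag{6.10}
$$

The catalogue is thus the same for all rigid models.

The spectroscopic velocity, however, depends on the model. Consider a plane of reflection symmetry, in the coordinates of Section 2.1. On it,

$$
\tfrac12\,du^\flat=\omega\,(e^{\mu/2}dr)\wedge(r\,d\phi),\qquad \omega=\frac{e^{-\mu/2}\eta_{,r}}{2r},\qquad \rho=\frac{\omega^2}{2\pi},
$$

and $|\omega_o|=|\omega(r_o)|$. Let $E$ be the parallel unit vector along a ray in the plane that is initially orthogonal to $u_o$, $n$ and $e_z$. The projections of $\ell$ and $E$ on the rest space of the dust span unit area. Therefore $d\,g(u,E)/ds=\frac12du^\flat(\ell,E)=\pm\omega$, and

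$$
|U|=\left|\int_0^s\omega\,ds'\right|,\qquad |v_{\rm ast}|=s\,|\omega(r_o)| .\tag{6.11}
$$

**Size of the curvature correction.** Equation (1.1) would make the two quantities in (6.11) equal. Take the BG model with $v_0=200$ km/s, $r_0=1$ kpc, $R=100$ kpc and $\mu=O(v_0^2)$. Let an observer at 8 kpc look radially outwards at a source at 16 kpc. To leading order in $v_0$, (2.7) and (6.11) give

$$
|v_{\rm spec}|\simeq\frac{v_0}{2}\left[\operatorname{arsinh}\frac r{r_0}-\operatorname{arsinh}\frac rR\right]_{8\,\rm kpc}^{16\,\rm kpc}\simeq61\ {\rm km/s},\qquad |v_{\rm ast}|\simeq91\ {\rm km/s}.
$$

Here $|R_{\mu\nu\rho\sigma}|s^2$ is of order $v_0\sim10^{-3}$. The validity condition of [1] is satisfied, but the error it allows is as large as the signal.

**Non-uniqueness.** Let $\eta$ be any reflection-symmetric rigid model, with the observer at $(r_o,0)$. On a disc around this point define, for small $\epsilon$,

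$$
\eta_\epsilon=\eta+\epsilon\left[(r^2-r_o^2)^2-4r^2z^2\right].\tag{6.12}
$$

This solves the first equation in (2.6). Choose $\mu_\epsilon$ to solve the other two and to agree with $\mu$ at the observer.

The added term and its gradient vanish at the observer. All these models therefore have the same $\omega_o$, the same $v_o$ and the same data (6.10). On the other hand, $\omega_{,r}(r_o)$ changes by $4\epsilon r_oe^{-\mu/2}$, and $v_Z(r,0)$ changes by $\epsilon(r^2-r_o^2)^2/r$. So the densities and the rotation curves differ. By (6.11), the spectroscopic velocities differ at order $s^2$ along every non-azimuthal ray in the plane.

This proves the last statement of the theorem. The ambiguity persists even if the affine distance and the full astrometric velocity of every source are given.

The obstruction is corotation with the observer. A ZAMO at a point with $\eta\neq0$ has $\Omega_o\ne\Omega$, so hypothesis (2) holds and its catalogue does determine a rigid model.

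## 7 Conclusions

We have shown that the positions and frequency shifts recorded by one observer determine the visible part of a differentially rotating $(\eta,H)$ spacetime. The approximate procedure of [1] is thereby replaced by an exact one, which extends beyond the Fermi neighbourhood and off the galactic plane. It yields the metric and the density as well as the velocities, and it gives the rotation curve in the closed form (6.8). For a comoving observer in a rigid model, such as BG, no procedure based on these observables can succeed.

The result concerns ideal data. It assumes a continuum of sources and an observer on exactly circular orbits, and it uses second time derivatives of the records, which are then differentiated across the catalogue. We have not proved stability under noise or peculiar motions, and we do not claim that present surveys reach the required precision. The reconstruction is also local, so it need not fix global quantities such as the period of $\phi$. A stability estimate for finite catalogues is the natural next step.

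## Appendix A. Behaviour near the observer

### A.1 Expansion

Write $n=p\,e_\phi+\sigma N$, with $\sigma=\sqrt{1-p^2}$ and $N=\cos\theta\,e_r+\sin\theta\,e_z$. In the coordinates $(w,s,p,\theta)$, the angular coordinate vectors are Jacobi fields $J_A$, with $A=p,\theta$. In a parallel frame they satisfy $J_A=s\,n_{,A}+O(s^3)$.

The vectors $\xi,\ell,J_p/s,J_\theta/s$ thus form a frame that is smooth up to $s=0$. From

$$
\zeta-p\,\xi=(\zeta s)\,\ell+qJ_p+fJ_\theta\tag{A.1}
$$

it follows that $\zeta s$, $sq$ and $sf$ are smooth up to $s=0$.

In the parallel frame, the left side of (A.1) is $e_\phi-pu_o+sX+O(s^2)$, where $X=\nabla_\ell\zeta-p\nabla_\ell\xi$ at the observer. Since $e_\phi-pu_o=p\,\ell+\sigma^2n_{,p}$, we get

$$
\zeta s=p+\alpha s+O(s^2),\qquad q=\frac{\sigma^2}{s}+\beta+O(s),\qquad f=O(1),\tag{A.2}
$$

with $\alpha=g(X,u_o)$ and $\alpha p+\beta=g(X,e_\phi)$.

Commuting Killing fields obey $2g(\nabla_\ell\xi_I,\xi_J)=\ell G_{IJ}$. Define $k_{IJ}(\theta)=\frac12N G_{IJ}$ at the observer. Then

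$$
\alpha=\sigma(k_{01}-p\,k_{00}),\qquad \beta=\sigma(k_{11}-2p\,k_{01}+p^2k_{00}).\tag{A.3}
$$

### A.2 The apex

Suppose that $Z$ is also an affine function of $n\cdot e'$ along every record, for a unit vector $e'\ne\pm e_\phi$. On a record with $\dot Z\ne0$, some nonzero combination $be_\phi-b'e'$ then has constant product with $n$.

This combination is orthogonal to $V=e_\phi\times e'$. By (4.4) it is also orthogonal to $\zeta n$ and $\zeta\zeta n$, where $\zeta$ acts on the components of $n$ in the locked triad. Hence $\det(V,\zeta n,\zeta\zeta n)=0$. Such records are dense by Section 4.2, whose density argument does not require knowledge of the apex. So the determinant vanishes on $\mathcal V$.

By (A.2), as $s\to0$,

$$
s\,\zeta n\to e_\phi-pn,\qquad s^2\,\zeta\zeta n\to-2p\,(e_\phi-pn)-\sigma^2n .
$$

Therefore $\det(V,e_\phi,n)=0$ on an open set of directions, which forces $V\parallel e_\phi$. But $V$ is nonzero and orthogonal to $e_\phi$, a contradiction.

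### A.3 Regular directions

Applying $\zeta$ to the expansion of $q$ in (A.2) gives

$$
h=-\frac{2pq}{s}-\frac{\sigma^2p}{s^2}-\frac{\sigma^2\alpha}{s}+q\,\beta_{,p}+O(1).
$$

Substitute $1/s=(q-\beta)/\sigma^2+O(1/q)$ and $\beta_{,p}=-p\beta/\sigma^2-2\alpha$. The coefficient of $q$ becomes $3(p\beta/\sigma^2-\alpha)$, and (A.3) gives

$$
h=-\frac{3p}{\sigma^2}\,q^2+\frac{3}{\sigma}\left[p\,(k_{00}+k_{11})-(1+p^2)\,k_{01}\right]q+O(1).\tag{A.4}
$$

The remainder is smooth in $(p,\theta,1/q)$ up to $1/q=0$, so it may be differentiated in $\theta$.

Suppose that $k_{00}+k_{11}$ and $k_{01}$ both vanished identically. Since $G=\operatorname{diag}(-1,1)$ at the observer, we would have $dG_{IJ}=G_{IJ}\,\varpi$ there, for some covector $\varpi$. Contracting with $u^Iu^J$ and using (2.3) gives $\varpi=0$. Then $d\det G=0$, which contradicts $\det G\propto-r^2$.

Each $k_{IJ}$ is a linear combination of $\cos\theta$ and $\sin\theta$. The $\theta$-derivative of the bracket in (A.4) is therefore an analytic function of $(p,\theta)$ that is not identically zero. It is nonzero on an open dense set of directions, and along these $h_{,\theta}\ne0$ for all large $q$.

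## Appendix B. Two identities

**The density.** Use coordinates $x^I$, linear in $t$ and $\phi$, with $\partial_I=\xi_I$, and let $i$ run over $r,z$. The only nonzero components of the shear and the vorticity are

$$
\nabla_{(i}u_{I)}=\tfrac12G_{IJ}\,\partial_iu^J,\qquad \nabla_{[i}u_{I]}=\tfrac12\,\partial_iu_I .
$$

The flow is geodesic and has no expansion. The Raychaudhuri equation [17] therefore gives

$$
4\pi\rho=R_{\mu\nu}u^\mu u^\nu=\nabla_{[\mu}u_{\nu]}\nabla^{[\mu}u^{\nu]}-\nabla_{(\mu}u_{\nu)}\nabla^{(\mu}u^{\nu)},
$$

which is (2.5).

**Equation (5.8).** By (4.6), $\zeta\langle q,\theta\rangle=\langle h,\theta\rangle+\langle q,f\rangle$. Use (5.2) and (5.4), and eliminate $\zeta m$ and $\zeta(f_{,q})$ by (5.5). The left side divided by $\kappa$ is

$$
f_{,q}\left(4m^2+h_{,p}+f_{,q}h_{,\theta}-C\right)+m\left(f_{,p}+f_{,q}f_{,\theta}\right)-3mB-\zeta B .
$$

The two terms on the right are

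$$
\kappa^{-1}\langle h,\theta\rangle=h_{,p}f_{,q}+h_{,\theta}\left(f_{,q}^2+\lambda^{-1}\right)+3m\,(mf_{,q}-B),
$$

$$
\kappa^{-1}\langle q,f\rangle=mf_{,p}+f_{,\theta}\,(mf_{,q}-B)+f_{,q}\,(m^2-C).
$$

All terms cancel except $-\zeta B=h_{,\theta}/\lambda-f_{,\theta}B$, which is (5.8).

## Appendix C. Parallel transport along the rays

Write $F=F_1+iF_2$, with $F$ as in (6.5). By (5.6), $F_1$ and $F_2$ are orthonormal and orthogonal to $\ell$. Modulo $\ell$, they are obtained by orthonormalizing $J_\theta$ and $J_p$, in that order. They therefore tend to the unit vectors of increasing $p$ and $\theta$ at the observer.

Since $\ell$ is a gradient, $\nabla\ell$ is symmetric. Using $\ell=-\kappa\partial_q$, we find

$$
2\,g(\nabla_\ell F_1,F_2)=g([\ell,F_1],F_2)-g([\ell,F_2],F_1)=\sqrt\lambda\;\ell(f_{,q}).
$$

Let $E$ be the parallel complex vector whose real and imaginary parts at the observer are those two unit vectors. Then $E=e^{i\chi}F$ modulo $\ell$, with $d\chi/ds=\frac12\sqrt\lambda\,\ell(f_{,q})$. By (4.8), this is the angle in (6.5).

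By definition, $U_p+iU_\theta=g(u,E)$. Decompose $u=Z\xi+bY$, where $Y=\zeta-p\xi$ is orthogonal to $\ell$. From (5.6),

$$
g(Y,E)=e^{i\chi}g(Y,F)=\frac{e^{i\chi}}{\sqrt\kappa}\left[q+i\sqrt\lambda\,(f-qf_{,q})\right].
$$

The Killing equation gives

$$
\frac{d}{ds}\,g(\xi,E)=\tfrac12\,d\xi^\flat(\ell,E)=\tfrac12\,e^{i\chi}\,d\xi^\flat(\ell,F),
$$

and $g(\xi,E)=0$ at the observer. The integrand is smooth in $s$ up to $s=0$. Integrating, and changing variable from $s$ to $q$, yields (6.4).

## References

1. M. Fontana, S. L. Cacciatori and R. Peron, *Local observers in stationary axisymmetric dust spacetimes*, arXiv:2603.03924.
2. J. Winicour, J. Math. Phys. **16**, 1806 (1975); H. Stephani et al., *Exact Solutions of Einstein's Field Equations*, 2nd ed. (Cambridge University Press, 2003).
3. D. Astesiano, S. L. Cacciatori, V. Gorini and F. Re, Eur. Phys. J. C **82**, 554 (2022), arXiv:2106.12818.
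4. H. Balasin and D. Grumiller, Int. J. Mod. Phys. D **17**, 475 (2008).
5. M. Crosta, M. Giammaria, M. G. Lattanzi and E. Poggio, Mon. Not. R. Astron. Soc. **496**, 2107 (2020).
6. L. F. O. Costa, J. Natário, F. Frutos-Alfaro and M. Soffel, Phys. Rev. D **108**, 044056 (2023).
7. V. J. Bolós, Commun. Math. Phys. **273**, 217 (2007), arXiv:gr-qc/0506032.
8. M. Korzyński and J. Kopiński, *Optical drift effects in general relativity*, arXiv:1711.00584; M. Grasso, M. Korzyński and J. Serbenta, *Geometric optics in general relativity using bilocal operators*, arXiv:1811.10284.
9. G. F. R. Ellis, S. D. Nel, R. Maartens, W. R. Stoeger and A. P. Whitman, Phys. Rep. **124**, 315 (1985).
10. M. E. Araújo and W. R. Stoeger, arXiv:1009.2783; A. Stebbins, arXiv:1205.4201.
11. Y. Kurylev, M. Lassas and G. Uhlmann, Invent. Math. **212**, 781 (2018).
12. D. Astesiano, S. L. Cacciatori, M. Dotti, F. Haardt and F. Re, arXiv:2204.05143.
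13. M. Momennia, P. Banerjee, A. Herrera-Aguilar and U. Nucamendi, arXiv:2312.07426; M. Momennia, arXiv:2501.04677.
14. I. S. Shklovskii, Sov. Astron. **13**, 562 (1970); J. F. Bell and M. Bailes, Astrophys. J. **456**, L33 (1996).
15. S. Frittelli, C. Kozameh and E. T. Newman, J. Math. Phys. **36**, 4984 (1995); *Differential geometry from differential equations*, arXiv:gr-qc/0012058.
16. P. Nurowski, *Differential equations and conformal structures*, J. Geom. Phys. **55**, 19 (2005), arXiv:math/0406400.
17. R. M. Wald, *General Relativity* (University of Chicago Press, 1984), Section 9.2.
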